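# Recursive estimation of time-varying ARCH parameters at the minimax rate, for all smoothness classes and without moment conditions on the process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online estimation of the parameter curves of a time-varying ARCH process. The risk bound and central limit theorem for the algorithm of Dahlhaus and Subba Rao are established under a Lyapunov exponent condition, which allows infinite variance and explosive periods in the past. When the coefficients are positive, a linear combination of several such algorithms attains the minimax rate in Hölder classes of every order. A second recursion attains this rate for the lag coefficients with no stability condition, assuming only a finite fourth moment of the innovations and, for models of order two or more, that the lag coefficients do not all vanish. For the intercept, the Lyapunov condition is shown to be sharp up to a boundary case.

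## 1. Introduction

A time-varying ARCH (tvARCH) process of order $p$ is an array satisfying

$$X_{t,N}=Z_t\sigma_{t,N},\qquad \sigma_{t,N}^2=a_0\Big(\frac tN\Big)+\sum_{j=1}^pa_j\Big(\frac tN\Big)X_{t-j,N}^2,\qquad 1\le t\le N,\tag{1}$$

with independent, identically distributed innovations $Z_t$ of mean zero and variance one. We drop the index $N$ and write $a=(a_0,\dots,a_p)^\top$, $\xi_t=Z_t^2$, $Y_t=X_{t,N}^2$ and

$$\mathcal X_t=(1,Y_t,\dots,Y_{t-p+1})^\top,\quad S_t=|\mathcal X_t|_1,\quad \phi_t=\mathcal X_{t-1}/S_{t-1},\quad y_t=Y_t/S_{t-1}.$$

To track $a(\cdot)$ as the data arrive, Dahlhaus and Subba Rao [7] introduced the ARCH normalized recursive estimation (ANRE) algorithm

$$\hat a_t=\hat a_{t-1}+\lambda\{y_t-\hat a_{t-1}^\top\phi_t\}\phi_t,\tag{2}$$

started at zero. (We start at time $0$ instead of time $p$, which is immaterial.) For curves of Hölder order $\beta\le1$ they obtained the mean squared error $O(\lambda+(N\lambda)^{-2\beta})$ and a central limit theorem, assuming that

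$$\{\mathbb E Z_0^{2r}\}^{1/r}\sup_u\sum_{j=1}^pa_j(u)<1\qquad\text{for some }r>4.\tag{3}$$

Following the work of Moulines *et al.* [18] on autoregressions, they combined two step sizes to reach the minimax rate $N^{-2\beta/(2\beta+1)}$ for $\beta\le2$. They stated that this device does not extend to smoother curves.

Kernel and local polynomial estimators for (1) are treated in [2, 6, 10, 16, 20]. To our knowledge, all of this theory rests on a contraction condition at least as strong as $\sum_{j\ge1}a_j(u)<1$. Gorgi and Luati [11] recently studied a stochastic gradient recursion for time-varying parameters. For *constant* parameters, Jensen and Rahbek [14], Chan and Ng [5] and Francq and Zakoïan [9] showed that the lag coefficients can be estimated in explosive models, whereas the intercept cannot.

In this paper we ask what online estimation in (1) really requires. We replace (3) by a condition on the Lyapunov exponent, we show that the combination of step sizes does extend to every $\beta$, and for the lag coefficients we dispense with stability altogether. The key step is a proof of persistence of excitation that uses only the non-degeneracy of $Z_0^2$.

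Section 2 states the results and Section 3 discusses their use and their limits. The proofs are in Sections 4–6. The probabilistic properties of the process are derived in the Appendix.

## 2. The ANRE algorithm and its extensions

For $\beta>0$ put $m=\lceil\beta\rceil$ and $\beta'=\beta-m+1$. We write $a\in\mathrm{Lip}(\beta)$ if $a$ has $m-1$ derivatives, the last being Hölder continuous of order $\beta'$.

**Assumption 2.1.**

(i) $0<\mu_4:=\operatorname{var}(Z_0^2)<\infty$.

(ii) The curve $a:[0,1]\to[0,\infty)^{p+1}$ belongs to $\mathrm{Lip}(\beta)$, and $a_0(\cdot)\ge\rho>0$.

(iii) $\mathcal X_0$ is independent of $\{Z_t\}_{t\ge1}$, and $\sup_N\mathbb ES_0^{s_0}<\infty$ for some $s_0>0$.

Let $A_t(u)$ be the $p\times p$ matrix with first row $\xi_t(a_1(u),\dots,a_p(u))$, ones on the subdiagonal and zeros elsewhere. The top Lyapunov exponent is

$$\gamma(u)=\inf_n n^{-1}\mathbb E\log\|A_n(u)\cdots A_1(u)\|\in[-\infty,\infty).$$

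The ARCH equations with the constant parameter $a(u)$ have a strictly stationary causal solution $\{\mathcal X_t(u)\}$ exactly when $\gamma(u)<0$; see [4].

Throughout, $u_0\in(0,1]$ is fixed, $|t_0/N-u_0|<1/N$, $\lambda\to0$ and $N\lambda\to\infty$.

**Assumption 2.2.** $\gamma(u_0)<0$, and $\int_v^{u_0}\gamma(u)\,du<0$ for all $v\in[0,u_0)$.

The second condition says that every earlier explosion has died out by time $u_0$. The assumptions of [7] imply both of ours. Indeed, $\sum_{j\ge1}a_j(u)<1$ makes the spectral radius of $\mathbb EA_1(u)$ less than one, so that $\gamma(u)<0$.

For an estimator $\hat\vartheta$ of $a(u_0)$, or of a subvector $\vartheta(u_0)$, put

$$\mathcal R(\hat\vartheta)=\mathbb E\min\{|\hat\vartheta-\vartheta(u_0)|^2,1\}.$$

Up to a constant, this bounds the mean squared error of the projection of $\hat\vartheta$ onto any bounded closed convex parameter set. Let

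$$r_N=\lambda+(N\lambda)^{-2\beta},\qquad \Lambda_N=\mathbb E\big[Z_0^4\min\{\log(e+Z_0^2),N\}\big].$$

The choice $\lambda\asymp N^{-2\beta/(2\beta+1)}$ gives $r_N\asymp N^{-2\beta/(2\beta+1)}$.

**Theorem 2.1.** *Suppose Assumptions 2.1 and 2.2 hold with $\beta\le1$. Then*

$$\mathcal R(\hat a_{t_0})=O(r_N),\qquad \mathbb E|\hat a_{t_0}-a(u_0)|^2=O(r_N+\lambda^2\Lambda_N).$$

*In particular, the mean squared error is $O(r_N)$ if $\mathbb E\{Z_0^4\log(e+Z_0^2)\}<\infty$.*

The term $\lambda^2\Lambda_N$ cannot be deleted; see Proposition 6.1.

Let $\bar a_t$ be the output of (2) when $y_t$ is replaced by its conditional mean $a(t/N)^\top\phi_t$. Then $\mathcal B_N=\bar a_{t_0}-a(u_0)$ is the stochastic bias. With $\phi(u)=\mathcal X_0(u)/|\mathcal X_0(u)|_1$, define

$$F(u)=\mathbb E\{\phi(u)\phi(u)^\top\},\qquad F=F(u_0),\qquad Q=\mu_4\,\mathbb E\big[\{a(u_0)^\top\phi(u_0)\}^2\phi(u_0)\phi(u_0)^\top\big].$$

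The matrix $F$ is positive definite. Let $\Sigma=\int_0^\infty e^{-xF}Qe^{-xF}dx$, the solution of $F\Sigma+\Sigma F=Q$.

**Theorem 2.2.** *Suppose Assumptions 2.1 and 2.2 hold.*

(i) *We have $\mathcal B_N=O_p((N\lambda)^{-\min(\beta,1)})$ and*

$$\lambda^{-1/2}\{\hat a_{t_0}-a(u_0)-\mathcal B_N\}\xrightarrow{\mathcal D}\mathcal N(0,\Sigma).$$

(ii) *If $\beta>1$, then $N\lambda\mathcal B_N\to-F^{-1}\dot a(u_0)$ in $L^2$. If also $\lambda\Lambda_N\to0$, then*

$$\mathbb E|\hat a_{t_0}-a(u_0)|^2=\lambda\operatorname{tr}\Sigma+\frac{|F^{-1}\dot a(u_0)|^2}{(N\lambda)^2}+o\Big(\lambda+\frac1{(N\lambda)^2}\Big).$$

**Remark 2.1.** The covariance is given in [7, (13)] as $\frac12F^{-1}Q$. This has the same trace as $\Sigma$, but equals $\Sigma$ only if $F$ and $Q$ commute, and they need not. For example, take $p=1$, $a=(1,0)^\top$ and $Z_0^2$ uniform on $\{0,2\}$. Then $2F=ee^\top+ww^\top$ and $2Q=ee^\top+ww^\top/9$, with $e=(1,0)^\top$ and $w=(1/3,2/3)^\top$. Covariances solving a Lyapunov equation are standard in stochastic approximation [17].

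We now turn to smoother curves. Fix distinct $w_1,\dots,w_m>0$, run (2) with the step sizes $w_i\lambda$, and set

$$\tilde a_t=\sum_{i=1}^m\kappa_i\,\hat a_t(w_i\lambda),\qquad \kappa_i=\prod_{l\ne i}\frac{w_i}{w_i-w_l}.$$

By Lagrange interpolation, $\sum_i\kappa_i=1$ and $\sum_i\kappa_iw_i^{-l}=0$ for $1\le l<m$. The case $m=2$ is the estimator of [7, 18]. A Romberg correction of higher order was used for local Yule–Walker estimators in [19].

**Theorem 2.3.** *Suppose Assumptions 2.1 and 2.2 hold with any $\beta>1$, that $a_j(u_0)>0$ for all $j$, and that $N\lambda\ge(\log N)^3$. Then*

$$\mathcal R(\tilde a_{t_0})=O(r_N),\qquad \mathbb E|\tilde a_{t_0}-a(u_0)|^2=O(r_N+\lambda^2\Lambda_N).$$

The next algorithm allows zero coefficients and explosive processes. It has two versions.

- **Version I** (all parameters): $\vartheta=a$, $\psi_t=\phi_t$, $z_t=0$ and $d=p+1$.
- **Version II** (lag coefficients): $\vartheta=(a_1,\dots,a_p)^\top$, $\phi_t^\top=(z_t,\psi_t^\top)$ and $d=p$.

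Let $\pi(x)=e^{-x}(1,x,\dots,x^{m-1})^\top$. Let $T_0$ be the lower triangular matrix with entries $e^{-\lambda}\binom il\lambda^{i-l}$, $0\le l\le i<m$, so that $T_0\pi(x)=\pi(x+\lambda)$. Put $T=T_0\otimes I_d$ and $\Psi_t=\pi(0)\otimes\psi_t$. Starting from zero, compute

$$\begin{aligned}\zeta_t&=\Psi_t-z_tTB_{t-1},& B_t&=TB_{t-1}+z_t\zeta_t,\\ G_t&=TG_{t-1}T^\top+\lambda\zeta_t\Psi_t^\top,& g_t&=e^{-\lambda}Tg_{t-1}+\lambda\zeta_ty_t.\end{aligned}\tag{4}$$

The estimator $\hat\vartheta_t$ consists of the first $d$ coordinates of $G_t^{-1}g_t$, and is zero if $G_t$ is singular.

Version I is exponentially weighted local polynomial regression in recursive form; compare [15, 16]. In Version II the first line of (4) is a least mean squares filter with unit step size. It removes the intercept regressor $z_t$ from the instrument $\zeta_t$, however small $z_t$ may be. Predictable weights of a related kind occur in Deshpande *et al.* [8], and the energy identity we use is familiar from adaptive filtering [13].

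**Theorem 2.4.** *Suppose Assumption 2.1 holds with any $\beta>0$.*

(i) *Under Assumption 2.2, Version I satisfies $\mathcal R(\hat\vartheta_{t_0})=O(r_N)$.*

(ii) *If $p=1$ or $\sum_{j\ge1}a_j(u_0)>0$, Version II satisfies $\mathcal R(\hat\vartheta_{t_0})=O(r_N)$. No condition on $\gamma$ is needed.*

**Remark 2.2.** The bounds in Theorems 2.1, 2.3 and 2.4 are uniform over any set of curves that is bounded in $\mathrm{Lip}(\beta)$, is closed under uniform convergence, and whose members satisfy the hypotheses with a common $\rho$. Such a set is compact, and the constants in the proofs serve for all its members that are uniformly close to a given one.

Finally, the rate cannot be improved, and for the intercept Assumption 2.2 cannot be substantially weakened.

**Theorem 2.5.** *Suppose Assumption 2.1 holds and $Z_0$ is Gaussian.*

(i) *Let $a_j(u_0)>0$. Over the non-negative curves in any $\mathrm{Lip}(\beta)$-ball centred at $a$, the minimax value of $\mathcal R$ for estimating the $j$th coefficient at $u_0$ is at least $cN^{-2\beta/(2\beta+1)}$, for some $c>0$.*

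(ii) *Suppose that, for some $v<u_0$, all $a_j$ are positive on $[v,u_0]$ and $\int_v^{u_0}\gamma(u)\,du>0$. Then there is $\delta>0$ with the following property. If another curve satisfying Assumption 2.1 differs from $a$ only in the intercept, and only on $[u_0-\delta,u_0+\delta]$, then the total variation distance between the two laws of the sample tends to zero. Thus $a_0(u_0)$ cannot be estimated consistently.*

## 3. Practical implications

For the Gaussian tvARCH(1) model, condition (3) requires $\sup_u a_1(u)<105^{-1/4}\approx0.31$, and the contraction condition requires $\sup_u a_1(u)<1$. Here $\gamma(u)=\log a_1(u)+\mathbb E\log Z_0^2$. Hence Theorems 2.1–2.3 apply whenever $a_1(\cdot)<\exp(-\mathbb E\log Z_0^2)\approx3.56$, and they also allow earlier excursions above this level. Theorem 2.4(ii) places no restriction on the size of $a_1$. Confidence regions based on ANRE should use the solution of $F\Sigma+\Sigma F=Q$.

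None of the algorithms stores more than the last $p$ observations. An update of $\tilde a_t$ costs $O(mp)$ operations, and an update of $\hat\vartheta_t$ at most $O((mp)^3)$.

Three questions are left open.

1. We do not treat the intercept in the boundary case between Assumption 2.2 and the condition of Theorem 2.5(ii).
2. For $p\ge2$, we do not treat the case in which Assumption 2.2 fails and all lag coefficients vanish at $u_0$.
3. As in [7], the optimal $\lambda$ depends on $\beta$, and we do not study a data-driven choice.

## 4. Proofs

### 4.1. Some preliminary results

Below, $c$ and $C$ are positive constants that do not depend on $N$, $\lambda$ or the time indices, and $N$ is large. We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_q$ for the $L^q$ norm, and $\mathcal F_t=\sigma(\mathcal X_0,Z_1,\dots,Z_t)$. The vector $\phi_t$ is $\mathcal F_{t-1}$-measurable, $|\phi_t|\le1$, and

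$$y_t=a(t/N)^\top\phi_t+\varepsilon_t,\qquad \varepsilon_t=(\xi_t-1)\,a(t/N)^\top\phi_t,\qquad|\varepsilon_t|\le C|\xi_t-1|.\tag{5}$$

Put $\Phi(x)=xx^\top/|x|_1^2$ and $F_t=\Phi(\mathcal X_{t-1})$. For non-negative vectors $x,x'$ with first coordinate one,

$$\|\Phi(x)-\Phi(x')\|\le C\min\{1,|x-x'|_1/|x|_1\}.\tag{6}$$

Let $P_0=I$ and $P_n=(I-\lambda F_{t_0})\cdots(I-\lambda F_{t_0-n+1})$. Each factor has norm at most one. Assumptions 2.1 and 2.2 are in force in Sections 4 and 5.1. The following result is proved in Section A.2.

**Proposition 4.1.** *The matrix $F$ is positive definite. There is a random integer $\tau\ge0$ with $\mathbb P(\tau>n)\le Ce^{-cn}$ such that*

$$\|P_n\|\le e^{-c\lambda n}+\mathbf 1\{n\le\tau\},\qquad0\le n\le t_0.$$

Put $\Omega=\{\tau\le1/\lambda\}$. It follows that

$$\|P_n\|_4\le Ce^{-c\lambda n},\qquad\|P_n\|\mathbf 1_\Omega\le Ce^{-c\lambda n},\qquad\mathbb P(\Omega^c)\le Ce^{-c/\lambda}.\tag{7}$$

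**Lemma 4.1.** *If $h_k$ is $\mathcal F_{k-1}$-measurable and $|h_k|\le C\sqrt\lambda e^{-c\lambda(t-k)}$, then the variables $|\sum_{k\le t}h_k(\xi_k-1)|^2$ are uniformly integrable.*

**Proof.** Split $\xi_k-1$ into a bounded centred part and a centred part of arbitrarily small variance. The first gives a sum bounded in $L^4$, by Burkholder's inequality. The second gives a sum that is uniformly small in $L^2$. $\square$

**Lemma 4.2.** *Let $x_n=x_{n,N}$ be random vectors such that the $|x_n|^2$ are uniformly integrable and $\max_n\|x_{n+1}-x_n\|_2\to0$. Then*

$$\mathbf 1_\Omega\,\lambda\sum_{n<t_0}P_n(F_{t_0-n}-F)x_n\to0\quad\text{in }L^2.$$

**Proof.** By (7), the terms with $n>H/\lambda$ contribute at most $Ce^{-cH}$. So fix $H$ and consider $t_0-H/\lambda-1\le t\le t_0$.

Truncate the expansions (17) of $\mathcal X_t$ and $\mathcal X_t(u_0)$ at a fixed depth $j$. The truncations are polynomials in the same $j$ innovations, and their coefficients differ by $o(1)$. By (18), $\mathcal X_t-\mathcal X_t(u_0)\to0$ in probability, uniformly in $t$. Using (6) and uniform integrability, we may therefore replace $F_t$ by $\Phi(\mathcal X_{t-1}(u_0))$.

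Now group the terms in blocks of fixed length $\ell$. Within each block, replace $P_n$ and $x_n$ by their values at its first index. As $\|P_{n+1}-P_n\|\le\lambda$, the error is $o(1)$. The block averages of $\Phi(\mathcal X_{t-1}(u_0))-F$ are bounded and identically distributed, and by the ergodic theorem they tend to zero in probability as $\ell\to\infty$. Uniform integrability completes the proof. $\square$

### 4.2. The perturbation technique

Let $M_t=\varepsilon_t\phi_t$. Iterating (2) gives $\hat a_{t_0}-a(u_0)=\mathcal B_N+\mathcal M_N$, where

$$\mathcal B_N=\lambda\sum_{n<t_0}P_nF_{t_0-n}\Big\{a\Big(\frac{t_0-n}N\Big)-a(u_0)\Big\}-P_{t_0}a(u_0),\qquad\mathcal M_N=\lambda\sum_{n<t_0}P_nM_{t_0-n}.\tag{8}$$

As in Aguech *et al.* [1], we compare $\mathcal M_N$ with the recursion $J_t=(I-\lambda F)J_{t-1}+\lambda M_t$, $J_0=0$. Subtracting the two recursions shows that

$$\mathcal M_N=J_{t_0}-\lambda\sum_{n<t_0}P_n(F_{t_0-n}-F)J_{t_0-n-1}.\tag{9}$$

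**Proof of Theorem 2.1.** By (7) and (8), with $\bar\beta=\min(\beta,1)$,

$$\|\mathcal B_N\|_4\le C\lambda\sum_ne^{-c\lambda n}\Big(\frac{n+1}N\Big)^{\bar\beta}+Ce^{-c\lambda t_0}\le C(N\lambda)^{-\bar\beta}.\tag{10}$$

The $M_t$ are martingale differences, so $\|J_t\|_2\le C\sqrt\lambda$. Hence (7) and (9) give

$$\|\mathcal M_N\mathbf 1_\Omega\|_2\le C\sqrt\lambda.\tag{11}$$

Together with the bound on $\mathbb P(\Omega^c)$, this proves the first assertion.

For the second assertion, (5) and Proposition 4.1 give

$$|\mathcal M_N|\le CW+C\lambda\sum_{n\le\tau,\,n<t_0}(1+\xi_{t_0-n}),\qquad W=\lambda\sum_{n<t_0}e^{-c\lambda n}(1+\xi_{t_0-n}).$$

We have $\mathbb EW\le C$, and $(W-\mathbb EW)^2/\lambda$ is uniformly integrable by Lemma 4.1. Thus $\mathbb E(W^2\mathbf 1_{\Omega^c})=o(\lambda)$.

Choose $\eta>0$ such that $\mathbb Ee^{2\eta\tau}\le C$. The sum over $n\le\tau$ is at most

$$Ce^{\eta\tau}+\sum_{n<t_0}\xi_{t_0-n}\mathbf 1\{\xi_{t_0-n}>e^{\eta n}\}.$$

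The last sum has independent terms, so its second moment is at most

$$\sum_{n<N}\mathbb E(\xi_0^2;\xi_0>e^{\eta n})+\Big(\sum_ne^{-\eta n}\mathbb E\xi_0^2\Big)^2\le C\Lambda_N.$$

Therefore

$$\mathbb E(|\mathcal M_N|^2\mathbf 1_{\Omega^c})\le o(\lambda)+C\lambda^2\Lambda_N,\tag{12}$$

and the theorem follows. $\square$

### 4.3. Proof of Theorem 2.2

By Lemma 4.1, the variables $|J_t|^2/\lambda$ are uniformly integrable, and clearly $\|J_t-J_{t-1}\|_2\le C\lambda$. Lemma 4.2 and (9) then give

$$\lambda^{-1/2}(\mathcal M_N-J_{t_0})\mathbf 1_\Omega\to0\quad\text{in }L^2.\tag{13}$$

The martingale sum $\lambda^{-1/2}J_{t_0}$ satisfies the Lindeberg condition by (5). With $t=t_0-n$, its conditional covariance is

$$\mu_4\lambda\sum_{n<t_0}(I-\lambda F)^n\{a(t/N)^\top\phi_t\}^2F_t(I-\lambda F)^n.$$

The truncation, replacement and blocking steps in the proof of Lemma 4.2 show that this tends to $\Sigma$ in probability. The martingale central limit theorem [12, Corollary 3.1], together with (10) and (13), proves (i).

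For (ii), insert in (8) the expansion

$$a\Big(\frac{t_0-n}N\Big)-a(u_0)=-\frac nN\dot a(u_0)+O\Big(\frac1N+\Big(\frac{n+1}N\Big)^{\min(\beta,2)}\Big).$$

Since $\lambda P_nF_{t_0-n}=P_n-P_{n+1}$, summation by parts and (7) give

$$N\lambda\mathcal B_N=-\lambda\sum_{n<t_0}P_n\dot a(u_0)+o(1)\quad\text{in }L^2.$$

The same identity gives

$$\lambda\sum_{n<t_0}P_nF=I-P_{t_0}-\lambda\sum_{n<t_0}P_n(F_{t_0-n}-F).$$

This tends to $I$ in $L^2$: on $\Omega$ use Lemma 4.2 with constant $x_n$, and on $\Omega^c$ use the $L^4$ bound in (7). Hence $N\lambda\mathcal B_N\to-F^{-1}\dot a(u_0)$.

If $\lambda\Lambda_N\to0$, then (12), (13) and uniform integrability give $\|\mathcal M_N-J_{t_0}\|_2=o(\sqrt\lambda)$. The expansion of the mean squared error follows, because $\mathbb EJ_{t_0}=0$ and $\mathbb E|J_{t_0}|^2/\lambda\to\operatorname{tr}\Sigma$. $\square$

## 5. Bias reduction under additional regularity

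### 5.1. Proof of Theorem 2.3

Write $\mathcal X_0[\alpha]$ for the stationary vector with constant parameter $\alpha$.

**Lemma 5.1.** *If all $a_j(u_0)>0$, then $\alpha\mapsto\mathbb E\Phi(\mathcal X_0[\alpha])$ is infinitely differentiable near $a(u_0)$.*

**Proof.** Choose $\alpha^+$ in the neighbourhood $\mathcal U$ of Lemma A.1, with every coordinate larger than that of $a(u_0)$. For $\alpha$ near $a(u_0)$ we have $c\le\alpha_i\le(1-\eta)\alpha_i^+$, for some $\eta>0$.

By (17), each coordinate of $\mathcal X_0[\alpha]$ is a power series $Y[\alpha]=\sum_\nu c_\nu\alpha^\nu$ with non-negative random coefficients, and it converges at $\alpha^+$. For every $n$, its derivatives of order $k$ are bounded by

$$C\sum_\nu|\nu|_1^kc_\nu\alpha^\nu\le Cn^kY[\alpha]+Ce^{-\eta n/2}Y[\alpha^+].$$

Let $\ell=\log(e+|\mathcal X_0[\alpha^+]|_1)$ and take $n=\lceil2\ell/\eta\rceil$. The bound becomes $C\ell^k|\mathcal X_0[\alpha]|_1$.

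The derivatives of $\Phi$ of order $i$ are $O(|x|_1^{-i})$. By the chain rule, those of $\Phi(\mathcal X_0[\alpha])$ of order $k$ are at most $C\ell^k$. This is integrable by Lemma A.1, so we may differentiate under the expectation. $\square$

Near $u_0$, therefore, $F(\cdot)$ is invertible and belongs to $\mathrm{Lip}(\beta)$. Define

$$b_0=a,\qquad b_l(u)=-F(u)^{-1}\dot b_{l-1}(u)\quad(1\le l<m).$$

Then $b_l\in\mathrm{Lip}(\beta-l)$. Put $\epsilon=(N\lambda)^{-1}$.

**Proposition 5.1.** *Under the assumptions of Theorem 2.3,*

$$\Big\|\mathcal B_N-\sum_{l=1}^{m-1}\epsilon^lb_l(u_0)\Big\|_2\le C(\epsilon^\beta+\sqrt\lambda).$$

**Proof.** Let $a^\epsilon(u)=\sum_{l=0}^{m-2}\epsilon^lb_l(u)+\epsilon^{m-1}b_{m-1}(u_0)$. By construction,

$$\epsilon\,\dot a^\epsilon(u)=F(u)\{a(u)-a^\epsilon(u)\}+O(\epsilon^{m-1}|u-u_0|^{\beta'}).$$

Moreover, $\dot a^\epsilon$ varies by $O(N^{-1}+\epsilon^{m-2}N^{-\beta'})$ on intervals of length $1/N$.

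Put $j=\lceil\log^2N\rceil$ and $t_1=t_0-\lceil j/\lambda\rceil$, so that $t_1/N\to u_0$. Let $e_t=\bar a_t-a^\epsilon(t/N)$ and $d_t=(a-a^\epsilon)(t/N)$. The vectors $d_t$ are deterministic and of order $\epsilon$. Since $1/N=\lambda\epsilon$, we obtain for $t=t_0-n>t_1$

$$e_t=(I-\lambda F_t)e_{t-1}+\lambda\{F_t-F(t/N)\}d_t+\lambda\,O\Big(\frac1N+\epsilon^{m-1}\Big(\frac{n+1}N\Big)^{\beta'}\Big).$$

By (7), the last term contributes $O(N^{-1}+\epsilon^\beta)$ to $\|e_{t_0}\|_2$. The initial value satisfies $|e_{t_1}|\le CN$, so it contributes $O(Ne^{-cj})$.

To handle the middle term, let $U_{t_1}=0$ and $U_t=(1-\lambda)U_{t-1}+\lambda\{F_t-F(t/N)\}d_t$. As in (9), the contribution of this term is

$$U_{t_0}+\lambda\sum_{n<t_0-t_1}P_n(I-F_{t_0-n})U_{t_0-n-1}.$$

By (7), its $L^2$ norm is at most $C\max_t\|U_t\|_4$.

Let $F_t^*$ be $\Phi$ applied to the truncation of $\mathcal X_{t-1}(t/N)$ at depth $j$. It depends only on $\xi_{t-1},\dots,\xi_{t-j}$. The coordinates of the corresponding truncation of $\mathcal X_{t-1}$ are polynomials of degree at most $j$ in the parameter values, with non-negative coefficients. These values are bounded away from zero and lie within $Cj/N$ of $a(t/N)$. So the two truncations agree coordinatewise up to a factor $1+O(j^2/N)$. By (6) and (18),

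$$\|F_t-F_t^*\|_4+\|\mathbb EF_t^*-F(t/N)\|\le Cj^2/N.$$

Within each residue class modulo $j$, the matrices $F_t^*-\mathbb EF_t^*$ are independent, centred and bounded. Summing over the classes gives

$$\|U_t\|_4\le C\epsilon\,(j\sqrt\lambda+j^2/N)\le C\sqrt\lambda,$$

because $\epsilon j\le C$. Finally, $a^\epsilon(t_0/N)=\sum_{l<m}\epsilon^lb_l(u_0)+O(1/N)$. $\square$

Apply Proposition 5.1 with each step size $w_i\lambda$. The polynomial terms cancel in $\tilde a_{t_0}$, because $\sum_i\kappa_iw_i^{-l}=0$. The stochastic terms are bounded by (11) and (12). This proves Theorem 2.3. $\square$

### 5.2. Proof of Theorem 2.4

In both versions $0\le z_t\le1$ and

$$y_t=\vartheta(t/N)^\top\psi_t+a_0(t/N)z_t+\varepsilon_t.$$

For $t=t_0-n$, put $\tilde\Psi_t=T^n\Psi_t=\pi(\lambda n)\otimes\psi_t$, $\tilde\zeta_t=T^n\zeta_t$ and $\tilde B_t=T^nB_t$. Then (4) becomes

$$\tilde\zeta_t=\tilde\Psi_t-z_t\tilde B_{t-1},\qquad\tilde B_t-\tilde B_{t-1}=z_t\tilde\zeta_t,$$

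$$G_{t_0}=\lambda\sum_t\tilde\zeta_t\tilde\Psi_t^\top,\qquad g_{t_0}=\lambda\sum_te^{-\lambda n}\tilde\zeta_ty_t.$$

*Step 1: the energy identity.* For a unit vector $v\in\mathbb R^{md}$, let $f_t=v^\top\tilde\Psi_t$, $\omega_t=v^\top\tilde\zeta_t$ and $\chi_t=v^\top\tilde B_t$. Then

$$\chi_t^2-\chi_{t-1}^2=2\omega_t(f_t-\omega_t)+z_t^2\omega_t^2.$$

Summing, we find for $r\le t_0$ that

$$\chi_r^2+\sum_{t\le r}\omega_t^2\le2\sum_{t\le r}\omega_tf_t\le\frac12\sum_{t\le r}\omega_t^2+2\sum_{t\le r}f_t^2.$$

Since $\sum_tf_t^2\le C/\lambda$, this gives the pathwise bounds

$$\max_t|\tilde B_t|^2+\sum_t|\tilde\zeta_t|^2\le\frac C\lambda,\qquad v^\top G_{t_0}v\ge\frac\lambda2\sum_t\omega_t^2.\tag{14}$$

*Step 2: the error terms.* Taylor expansion about $t_0/N$ gives

$$\vartheta(t/N)=\sum_{l<m}(\lambda n)^l\Theta_l+O((n/N)^\beta),\qquad a_0(t/N)=h(\lambda n)+O((n/N)^\beta).$$

Here $\Theta_0=\vartheta(t_0/N)$, and $h$ is a polynomial of degree less than $m$ with bounded coefficients. Stack the $\Theta_l$ into a vector $\Theta$. Then

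$$g_{t_0}-G_{t_0}\Theta=\lambda\sum_te^{-\lambda n}\tilde\zeta_t\,O((n/N)^\beta)+\lambda\sum_te^{-\lambda n}\tilde\zeta_t\varepsilon_t+\lambda\sum_te^{-\lambda n}h(\lambda n)(\tilde B_t-\tilde B_{t-1}).$$

The first sum is $O((N\lambda)^{-\beta})$, by (14) and the Cauchy–Schwarz inequality. The second consists of martingale differences, so its second moment is $O(\lambda)$. For the third, note that $e^{-x}h(x)$ has bounded supremum and bounded variation on $[0,\infty)$. Summation by parts therefore bounds it by $C\lambda\max_t|\tilde B_t|\le C\sqrt\lambda$. Thus

$$\mathbb E|g_{t_0}-G_{t_0}\Theta|^2\le Cr_N.\tag{15}$$

*Step 3: inversion of $G_{t_0}$.* Split the unit vector $v$ into $v_0,\dots,v_{m-1}\in\mathbb R^d$, and put $V(x)=e^{-x}\sum_lx^lv_l$. Then $f_t=V(\lambda n)^\top\psi_t$. By equivalence of norms, $\max_{[0,1]}|V|\ge c$ and $\max_{[0,1]}|\dot V|\le C$, uniformly in $v$. Hence $|V|\ge c$ on a subinterval of $[0,1]$ of length at least $c$. The corresponding times contain at least $c/\lambda$ consecutive blocks of the length $L$ used in Lemma A.3.

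Consider such a block $(r,r+L]$, and let $V_r=V(\lambda(t_0-r))$. For $t$ in the block, the recursions give

$$|V_r^\top\psi_t-\chi_rz_t|\le C\lambda+\sum_{r<i\le t}|\omega_i|.$$

The left-hand side is the absolute value of the inner product of $\phi_t$ with an $\mathcal F_r$-measurable vector. That vector is $V_r$ in Version I and $(-\chi_r,V_r^\top)^\top$ in Version II.

By Lemma A.2, the sum of $\omega_t^2$ over the block is at least $c$ with conditional probability at least $q>0$. In Version I this holds on $\{S_r\le R\}$, by part (i) of that lemma. In Version II it holds everywhere, by part (ii), since either $p=1$ or some lag coefficient is bounded away from zero near $u_0$. In both cases Lemma A.3 gives

$$\mathbb P\Big(\lambda\sum_t\omega_t^2\le c\Big)\le Ce^{-c/\lambda},\tag{16}$$

with constants that do not depend on $v$.

By (14), the map $v\mapsto(\lambda\sum_t\omega_t^2)^{1/2}$ is a seminorm bounded by $C|v|$. Apply (16) on a finite, sufficiently fine net of the unit sphere. Outside an event of probability $Ce^{-c/\lambda}$, we then have $v^\top G_{t_0}v\ge c$ for all unit $v$, and hence $\|G_{t_0}^{-1}\|\le C$. The theorem follows from (15) and the bound $|\Theta_0-\vartheta(u_0)|^2\le Cr_N$. $\square$

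## 6. Lower bounds

**Proof of Theorem 2.5(i).** Put $h=N^{-1/(2\beta+1)}$. Add $\eta h^\beta k((u-u_0)/h)$ to $a_j(u)$, where $k\ge0$ is smooth and compactly supported, and $k(0)=1$. For small $\eta>0$ the new curve lies in the given ball.

Given the past, this changes $\sigma_{t,N}^2$ by a factor $1+O(\eta h^\beta)$ at $O(Nh)$ time points, and not at all elsewhere. The Kullback–Leibler divergence between the two laws is therefore $O(\eta^2Nh^{2\beta+1})=O(\eta^2)$. The two-point bound [21, Theorem 2.2] proves the claim. $\square$

**Proof of Theorem 2.5(ii).** Let $W_n(u)$ be the $(1,1)$ entry of $A_n(u)\cdots A_1(u)$. For $u\in[v,u_0]$, every entry of $A_p(u)\cdots A_1(u)$ is at least $c\prod_{i\le p}\min(\xi_i,1)$. Applying this to the first and last $p$ factors gives

$$\mathbb E\log W_{n+2p}(u)\ge n\gamma(u)-C.$$

So we can fix $n$ such that the continuous function $\Gamma(u)=n^{-1}\mathbb E\log W_n(u)$ satisfies $\int_v^{u_0}\Gamma>0$. For small $\delta$, we then have $\int_v^u\Gamma\ge2c$ whenever $|u-u_0|\le2\delta$.

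Let $r=\lfloor vN\rfloor+1$. By non-negativity, $Y_{r+kn}\ge\rho\xi_r\prod_{i\le k}W^{(i)}$, where $W^{(i)}$ is the $(1,1)$ entry of the product of the $A_t(t/N)$ over the $i$th block of length $n$. The variables $\log W^{(i)}$ are independent and have bounded variances. Their means are $n\Gamma((r+in)/N)+o(1)$, uniformly in $i$.

We apply Kolmogorov's maximal inequality. For an incomplete block we use $\sigma_{t,N}^2\ge a_1(t/N)Y_{t-1}$ and $\max_{t\le N}|\log\xi_t|=o_p(N)$. It follows that, with probability tending to one,

$$\sigma_{t,N}^2\ge e^{cN}\qquad\text{whenever }|t/N-u_0|\le\delta.$$

Couple the two processes maximally, one step at a time. They can first separate only at a time $t$ in this window. When $\sigma_{t,N}^2\ge e^{cN}$, the conditional probability of separating is at most $Ce^{-cN}$. The total variation distance is thus at most $o(1)+CNe^{-cN}$. $\square$

The last result shows that a fourth moment alone does not control the mean squared error of the unprojected ANRE estimator.

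**Proposition 6.1.** *Let $p=1$ and $X_{0,N}=0$. Let $a$ be constant with $0<a_1<1$, and let $\xi_0\ge\eta>0$ almost surely. Then, for some constant $H$,*

$$\mathbb E|\hat a_{t_0}-a|^2\ge c\lambda^2N\,\mathbb E(\xi_0^2;\xi_0>e^{HN}).$$

For example, if $\mathbb E(\xi_0^2;\xi_0>x)\asymp1/\log\log x$ and $\lambda=N^{-2/3}$, the mean squared error is at least $cN^{-1/3}/\log N$. By contrast, $r_N\asymp N^{-2/3}$ for $\beta=1$.

**Proof.** For $k\le t_0$, let $E_k$ be the event that

$$\xi_k>e^{HN},\qquad\sum_{i\le t_0,\,i\ne k}\xi_i\le4N,\qquad S_{k-1}\le R.$$

These events are disjoint. The last two conditions do not involve $\xi_k$. Since $\sup_t\mathbb ES_t<\infty$, they hold together with probability at least $1/2$ if $R$ is large.

We always have $|\hat a_t|\le|\hat a_{t-1}|+C\lambda\xi_t$. So on $E_k$ the first coordinate of $\hat a_k$ is at least $\lambda a_0\xi_k/R^2-CN$. For $t\ge k$ we have $S_t\ge a_0\xi_k(a_1\eta)^N\ge e^N$ if $H$ is large. As $y_t\ge0$, all later updates together lower the first coordinate by at most $CNe^{-N}(N+\lambda\xi_k)$.

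Hence $|\hat a_{t_0}-a|\ge c\lambda\xi_k$ on $E_k$. Now sum over $k$. $\square$

## Appendix

### A.1. Fractional moments of the process

Write $A_t=A_t(t/N)$, $\mathbf Y_t=(Y_t,\dots,Y_{t-p+1})^\top$ and $\mathbf e=(1,0,\dots,0)^\top$. Iterating (1) gives

$$\mathbf Y_t=\sum_{i=0}^{j-1}A_t\cdots A_{t-i+1}\,a_0\Big(\frac{t-i}N\Big)\xi_{t-i}\mathbf e+A_t\cdots A_{t-j+1}\mathbf Y_{t-j}.\tag{17}$$

The truncation of $\mathcal X_t$ at depth $j$ is obtained by omitting the last term. Stationary solutions, driven by the same innovations, are given by the corresponding infinite series. For constant parameters, the use of fractional moments below is classical; see [3].

**Lemma A.1.** *Under Assumptions 2.1 and 2.2, there are $s\in(0,1]$ and $\delta\in(0,u_0)$ such that, for $t_0-\delta N\le t\le t_0$ and $0\le r\le t$,*

$$\mathbb E\|A_t\cdots A_{r+1}\|^s\le Ce^{-c(t-r)},\qquad\mathbb E(S_t^s\mid\mathcal F_r)\le Ce^{-c(t-r)}S_r^s+C,\qquad\mathbb ES_t^s\le C.$$

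*The same bounds hold for the stationary processes with parameter in a neighbourhood $\mathcal U$ of $a(u_0)$.*

Consequently, for $t-j\ge t_0-\delta N$, and also for these stationary processes,

$$\mathbb E|A_t\cdots A_{t-j+1}\mathbf Y_{t-j}|^s\le Ce^{-cj}.\tag{18}$$

**Proof.** Define

$$\gamma_k(u)=\max\Big\{-k,\ \frac k{2^k}\log\mathbb E\|A_{2^k}(u)\cdots A_1(u)\|^{1/k}\Big\}.$$

These functions are continuous. They decrease in $k$, by submultiplicativity and Lyapunov's inequality. Their limit is $\gamma$, since $s^{-1}\log\mathbb EW^s\downarrow\mathbb E\log W$ as $s\downarrow0$, for integrable $W\ge0$.

Choose $k\ge1/s_0$ and $u_1<u_0$ such that $\gamma_k<0$ on $[u_1,u_0]$. By monotone convergence and compactness of $[0,u_1]$, we can increase $k$ so that also $\int_v^{u_0}\gamma_k<0$ for all $v\le u_1$. By continuity, there are then $c_1,\delta>0$ with

$$\int_v^u\gamma_k\le-3c_1(u-v)\qquad\text{for }|u-u_0|\le2\delta,\ 0\le v\le u.$$

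Put $n=2^k$ and $s=1/k$. The $s$th moment of the norm of a product of $n$ matrices is a continuous function of their parameters, and $\gamma_k$ is bounded below. Hence, for large $N$ and all $i$,

$$\mathbb E\|A_{i+n}\cdots A_{i+1}\|^s\le\exp[ns\{\gamma_k(i/N)+c_1\}].$$

This remains true, with the same $\gamma_k$, for all curves uniformly close to $a$. Multiply these bounds over independent blocks, and compare the resulting Riemann sum with the integral. This proves the first inequality.

The other two inequalities follow from (17) and $(x+y)^s\le x^s+y^s$. Finally, since $\gamma_k(u_0)<0$, the $s$th moment of the norm of an $n$-fold product is bounded away from one for constant parameters near $a(u_0)$. This gives the statement on $\mathcal U$. $\square$

### A.2. Persistence of excitation

The support of $\xi_0$ contains at least two points. So there are $K<\infty$ and $\eta,q_0\in(0,1)$ such that

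$$\mathbb P(\eta\le\xi_0\le K)\ge q_0,\qquad\inf_x\mathbb P(\xi_0\le K,\ |\xi_0-x|\ge\eta)\ge q_0.$$

On $\{\xi_t\le K\}$ we have $S_t\le DS_{t-1}$, where $D=1+K\sup_{u,j}a_j(u)$.

**Lemma A.2.** *Suppose Assumption 2.1 holds. Let $v=(v_0,\dots,v_p)^\top$ be $\mathcal F_r$-measurable and put $v'=(v_1,\dots,v_p)^\top$. Let $E(x)$ be the event that*

$$\max_{r<t\le r+3p}|v^\top\phi_t|\ge x\qquad\text{and}\qquad\max_{r<t\le r+3p}\xi_t\le K.$$

(i) *For every $R\ge1$ there is $c>0$ such that $\mathbb P\{E(c|v|)\mid\mathcal F_r\}\ge q_0^{3p}$ on $\{S_r\le R\}$.*

(ii) *Suppose that $p=1$, or that $a_i(t/N)\ge\rho_1>0$ on $(r,r+3p]$ for some $i\ge1$. Then there is $c>0$ such that $\mathbb P\{E(c|v'|)\mid\mathcal F_r\}\ge q_0^{3p}$ almost surely.*

**Proof.** We impose on each $\xi_t$, in turn, one condition of conditional probability at least $q_0$. Each condition includes $\xi_t\le K$.

*Main step.* Suppose $v'\ne0$, and that $\sigma_{k,N}^2\ge\kappa S_{k-1}$ at some time $k\in(r,r+2p]$, where $\kappa\in(0,1]$ is a constant. Put $\theta=\kappa\eta D^{-p}/2$, and let $j\in\{1,\dots,p\}$ maximize $\theta^j|v_j|$. Then $|v_j|\ge c|v'|$, and $|v_l|\le\theta|v_j|$ for $1\le l<j$. We can write

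$$v^\top\mathcal X_{k+j-1}=v_j\sigma_{k,N}^2(\xi_k-x)+\sum_{1\le l<j}v_lY_{k+j-l},$$

where $x$ is $\mathcal F_{k-1}$-measurable. Impose $|\xi_k-x|\ge\eta$. Since $S_{k+j-1}\le D^pS_{k-1}$, we obtain

$$|v^\top\phi_{k+j}|\ge|v_j|(\kappa\eta D^{-p}-\theta)\ge c|v'|.$$

*Proof of (i).* If $|v'|\le|v_0|/(2R)$, then $|v^\top\phi_{r+1}|\ge|v_0|/(2R)\ge c|v|$. Otherwise $|v'|\ge c|v|$, and the main step applies with $k=r+1$ and $\kappa=\min(1,\rho/R)$.

*Proof of (ii) when $a_i\ge\rho_1$.* We may assume $\rho_1\le1$. Impose $\xi_t\ge\eta$ on $(r,r+p]$, and let $h$ maximize $Y_h$ in this range. As $Y_h\ge\rho\eta$, we have $S_{r+p}\le CY_h$.

Let $k$ be the first of $h+i,h+2i,\dots$ that exceeds $r+p$. It is $\mathcal F_{r+p}$-measurable and at most $r+2p$. Repeated use of $\sigma_{t,N}^2\ge\rho_1Y_{t-i}$ gives

$$\sigma_{k,N}^2\ge\rho_1(\rho_1\eta)^pY_h\ge cS_{r+p}\ge cD^{-p}S_{k-1}.$$

So the main step applies.

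*Proof of (ii) when $p=1$.* Put $\kappa=\min\{1,\rho/4,1/(4K)\}$. If $\sigma_{r+1,N}^2\ge\kappa S_r$, use the main step. Otherwise $S_r\ge4$ and $Y_{r+1}\le S_r/4$. Then $S_{r+1}\le S_r$ and

$$|v^\top\mathcal X_r-v^\top\mathcal X_{r+1}|=|v_1|(Y_r-Y_{r+1})\ge|v_1|S_r/2.$$

Hence one of $|v^\top\phi_{r+1}|$ and $|v^\top\phi_{r+2}|$ is at least $|v_1|/4$. $\square$

Under Assumption 2.2, Lemma A.1 lets us fix $L\ge3p(p+1)$ and $C_0\ge1$ such that

$$\mathbb E(S_{r+L}^s\mid\mathcal F_r)\le\tfrac12S_r^s+C_0\qquad\text{for }t_0-\delta N\le r\le t_0-L.$$

Put $R=(4C_0)^{1/s}$. When Assumption 2.2 is not in force, take $L=3p(p+1)$.

**Lemma A.3.** *Suppose Assumptions 2.1 and 2.2 hold. Let $r_i=r_0+iL$, $0\le i\le j$, lie in $[t_0-\delta N,t_0]$. Let $E_i\in\mathcal F_{r_i}$ satisfy $\mathbb P(E_i\mid\mathcal F_{r_{i-1}})\ge q>0$ on $\{S_{r_{i-1}}\le R\}$. Then*

$$\mathbb P\Big(\sum_{i=1}^j\mathbf 1_{E_i}\le cj\Big)\le Ce^{-cj}.$$

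*If the conditional probabilities are at least $q$ everywhere, this holds without Assumption 2.2.*

**Proof.** Put $V_i=S_{r_i}^s$ and $H=4C_0/q$. The conditional expectation of $2^{-\mathbf 1_{E_i}}(V_i+H)$ given $\mathcal F_{r_{i-1}}$ is at most

- $V_{i-1}/2+(1-q/4)H$ if $V_{i-1}\le4C_0$;
- $3V_{i-1}/4+H$ if $V_{i-1}>4C_0=qH$.

Both are at most $(1-q/8)(V_{i-1}+H)$. Since $\mathbb EV_0\le C$, iteration gives $\mathbb E\,2^{-\sum_i\mathbf 1_{E_i}}\le C(1-q/8)^j$.

If the conditional probabilities are at least $q$ everywhere, this expectation is directly bounded by $(1-q/2)^j$. In both cases Markov's inequality completes the proof. $\square$

**Proof of Proposition 4.1.** Lemma A.2(i), applied to the stationary process, gives $v^\top Fv\ge c|v|^2$.

Next consider a block $(r,r+L]$ with $S_r\le R$. Apply Lemma A.2(i), with $D^LR$ in place of $R$, to $p+1$ successive stretches of length $3p$. In each stretch, take for $v$ a unit vector orthogonal to the vectors selected so far, and select a $\phi_t$ with $|v^\top\phi_t|\ge c$.

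With conditional probability at least $q=q_0^{3p(p+1)}$, all the selections succeed. The selected vectors then have determinant at least $c^{p+1}$ in absolute value, so that

$$\sum_{r<t\le r+L}F_t\ge c_1I$$

for a constant $c_1>0$. Call a block good if this inequality holds. Over a good block, the product of the matrices $I-\lambda F_t$ equals $I-\lambda\sum_tF_t+O(\lambda^2)$. For small $\lambda$, its norm is therefore at most $1-c_1\lambda/2$.

Count blocks backwards from $t_0$, and let $j_{\max}=\lfloor\delta N/L\rfloor$. Let $j^*$ be the largest $j\in[0,j_{\max}]$ for which at most $cj$ of the last $j$ blocks are good, with $c$ as in Lemma A.3. That lemma and a union bound give $\mathbb P(j^*\ge j)\le Ce^{-cj}$.

Put $\tau=L(j^*+1)$ if $j^*<j_{\max}$, and $\tau=t_0$ otherwise. As $t_0\le Cj_{\max}$, the tail bound for $\tau$ follows. If $\tau<n\le t_0$, then $j=\min(\lfloor n/L\rfloor,j_{\max})$ exceeds $j^*$ and is at least a constant multiple of $n$. Hence

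$$\|P_n\|\le(1-c_1\lambda/2)^{cj}\le e^{-c'\lambda n}$$

for some $c'>0$. For $n\le\tau$, use $\|P_n\|\le1$. $\square$
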